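\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Avalanches and conductance losses in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the size distribution of blackouts in the overload model of Bakke, Hansen and Kert\'esz on random networks with $n$ nodes of fixed degree $d\ge3$. The avalanche is followed to its end, and the Kirchhoff equations are solved on the whole network in every round. Let $\Delta G$ be the relative conductance loss. We prove that, for large $n$ and every sufficiently large fixed tolerance $\alpha$, the distribution function of $n^2\Delta G$ is given by an explicit formula up to a relative error $O(\alpha^{-c})$. We obtain the exponent $-1/2$ for small events and the exponent $-3/2$ for $1\le n^2\Delta G\le\alpha^{2-\epsilon}$. The formula becomes exact when $\alpha$ grows with $n$, however slowly. These exponents previously rested on simulations and on a mean field argument for a single broken link.
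\end{abstract}

When a line in a power grid is lost, its current has to find other routes. Lines on these routes may be overloaded in turn, and one fault can grow into a blackout. Since the flow obeys the Kirchhoff equations, the next line to fail need not be near the last one. This makes blackout statistics hard to derive, even in simple models.

Bakke, Hansen and Kert\'esz \cite{bhk} introduced a resistor model in which capacities are proportional to initial loads, as in the model of Motter and Lai \cite{ml}. On random and small world networks, their simulations gave a density $p(\Delta G)\sim\Delta G^{-1/2}$ for small conductance losses and $p(\Delta G)\sim\Delta G^{-3/2}$ for large ones. They explained the second exponent by combining a mean field estimate of the currents with the relation $\Delta G\sim i^2$ of Roux et al.\ \cite{rhh}. That argument treats an event as the loss of one link.

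Kang et al.\ \cite{kang} later fitted the currents in scale-free networks by a Cauchy law and derived its tail on trees. Lehmann and Bernasconi \cite{lb} analysed the redistribution after one failure. Rigorous power laws for complete cascades are known when the heavy tail enters through the demands \cite{nsz,jsvz}, or when a prescribed load increase replaces the Kirchhoff equations \cite{sf}. We know of no earlier result that controls the avalanches of \cite{bhk}.

This Letter gives such a result on finite random networks, together with the scaling function that joins the two regimes. There are two difficulties. A typical link carries a current of order $1/n$, which tree approximations of the Green function \cite{bhy} do not resolve. Moreover, links with much smaller currents have very low thresholds, so that a distant fault can break them.

The model is as follows. Let $\Gamma$ be a uniformly random network with $n$ nodes, all of degree $d\ge3$, and with unit conductances. A unit current enters at a random node $s$ and leaves at another random node $t$. Link $f$ then carries a current $i_f$ and receives the threshold $(1+\alpha)|i_f|$. A uniformly chosen link $e$ is removed. In each following round the currents are recomputed and all links above threshold are removed, until none is left above threshold. Either the voltage or the total current may be held fixed.

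Let $R$ be the initial resistance between $s$ and $t$, and $R_F$ the resistance without the links in $F$. The loss is $\Delta G=1-R/R_F$, where $F$ is the final set of broken links. The loss due to $e$ alone is $\Delta G_1=1-R/R_e\le\Delta G$.

Put $b=d-1$. Let $N_j,N_j'$, $j\in\mathbb Z$, be independent Poisson variables with mean $2b^j/n$, and define
\begin{equation}\label{xi}
\Xi_n=\sum_{j\in\mathbb Z}\frac{n}{b^j}\,(N_j-N_j'),\qquad
\Phi_n(z)=\Pr\Big(\frac{\Xi_n^2}{2b}\le z\Big).
\end{equation}
This semistable law depends on $n$ only through the fractional part of $\log_bn$. We compare it with the blackout distribution $P_n(z)=\Pr(n^2\Delta G\le z)$. In the following three results $z>0$ is fixed and $n\to\infty$.

\medskip\noindent
(A) \emph{There are $\alpha_0,c,C>0$, depending only on $d$, such that for $\alpha\ge\alpha_0$}
\begin{equation}\label{A}
(1-C\alpha^{-c})\,\Phi_n(z)-o(1)\le P_n(z)\le\Phi_n(z)+o(1).
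\end{equation}
\emph{For $z\le1$, both $\Phi_n(z)$ and $P_n(z)$ lie between constant multiples of $z^{1/2}$.}

\medskip\noindent
(B) \emph{For each $\epsilon>0$ there are $\alpha_0,c,C>0$, depending only on $d$ and $\epsilon$, such that for $\alpha\ge\alpha_0$ and $1\le z\le\alpha^{2-\epsilon}$}
\begin{equation}\label{B}
c\,z^{-1/2}-o(1)\le 1-P_n(z)\le C\,z^{-1/2}+o(1).
\end{equation}

\noindent
(C) \emph{If $\alpha\to\infty$ with $n$, at any rate, then the fraction of initiating links with $n^2\Delta G\le z$ in a single network is $\Phi_n(z)+o(1)$ in probability. This also holds, with $d=3$, for the small world network formed by a ring and a random perfect matching of shortcuts.}

\medskip
Results (A) and (B) are the cumulative forms of the exponents $-1/2$ and $-3/2$. To prove them we replace the two terminals by many independent small sources. This gives the distribution of the currents and shows that links with small currents do not cluster. We then confine the avalanche to such links and bound its effect by an energy balance.

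We work in the configuration model, where the $dn$ half-links are paired at random. Conditioning on the absence of loops and double links gives $\Gamma$, and this event has probability bounded away from zero \cite{wormald}. Convergence in probability therefore carries over, and so do upper bounds on probabilities, up to a constant factor.

We write $\ell=\log_bn$, and ``whp'' for ``with probability $1-o(1)$''. Constants may depend on $d$ and on an integer $k$ introduced below, but not on $n$ or $\alpha$. Distances between links are measured between their nearest ends. A ball consists of the links within a given distance of a node or link.

We begin with some properties of the Green function. For an oriented link $f=(x,y)$ let $\partial_f=\delta_x-\delta_y$ and $\nabla v(f)=v(x)-v(y)$. Let $L=\sum_f\partial_f\partial_f^T$ be the Laplacian and $L^+$ its pseudoinverse, so that $i=\nabla L^+(\delta_s-\delta_t)$. Let $W=I-L/2d$ be the lazy random walk and $J$ the projection on constants.

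Whp the second adjacency eigenvalue is at most $2\sqrt b+o(1)$ \cite{friedman}. We fix $\lambda\in(\frac12+\sqrt b/d,\,1)$ and work on the event that
\begin{equation}\label{gap}
\|W^j-J\|\le\lambda^j,\qquad L^+=\frac1{2d}\sum_{j\ge0}(W^j-J).
\end{equation}
For a node $x$, a function $r$ on the nodes and $y>0$, it follows that
\begin{align}
\|L^+\delta_x\|_1&\le C\ell,\label{l1}\\
\sum_{f:\,\dist(f,\operatorname{supp}r)\ge D}|\nabla L^+r(f)|^2&\le C\lambda^{2D}\|r\|_2^2,\label{decay}\\
\#\{x:|L^+r(x)-\mu|>y\}&\le C\|r\|_1/y,\label{weak}
\end{align}
where $\mu$ is a median of $L^+r$. For (\ref{l1}), term $j$ of the series has norm at most $\min(2,\sqrt n\lambda^j)$. In (\ref{decay}), terms with $j<D$ do not contribute.

For (\ref{weak}) we use the standard truncation $T=\min((L^+r-\mu)_+,y)$. It vanishes on half of the nodes, so the spectral gap gives
\[
c\|T\|_2^2\le\|\nabla T\|_2^2\le\langle\nabla T,\nabla L^+r\rangle=\langle T,(I-J)r\rangle\le2y\|r\|_1.
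\]
The lower side is treated in the same way.

Next we explore the network breadth first from a bounded set $U$ of roots, as in \cite{ls}. Each node outside $U$ gets one parent link, and these links form a forest. The other links are called collisions. If $U$ consists of the ends of some given links, these root links are not counted as collisions. The depth of a link is its distance from $U$, and $X_j$ is the number of collisions of depth $j$.

At most $Cb^j$ links have depth $j$. When revealed, each is a collision with conditional probability at most $Cb^j/n$. Thus, for fixed root nodes or uniformly random root links,
\begin{equation}\label{Q}
\E X_j\le Cb^{2j}/n,\qquad \E Q\le C\ell/n,\quad\text{where } Q=\sum_jb^{-2j}X_j.
\end{equation}
Up to depth $\ell/5$, one collision has probability $O(n^{-3/5})$ and two have probability $O(n^{-6/5})$. Together with the Chernoff bound and a union bound, this shows that whp
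\begin{equation}\label{geom}
\begin{gathered}
\text{every ball of radius $\ell/5$ about a node contains at most one cycle,}\\
X_j\le Cb^{2j}/n+\ell^2\quad\text{for all $j$ and all $U$ with $|U|\le2k$.}
\end{gathered}
\end{equation}

The forest provides trial potentials. Give each root an amplitude, and let $\psi_0(x)$ be $b^{-\dist(x,U)}$ times the amplitude of the root of $x$. For a source $\delta_x$ we use the single root $x$ with amplitude $b/(b^2-1)$. For a source $\sum_j\theta_j\partial_{f_j}$ on disjoint links we use the ends of $f_j$ with amplitudes $\pm\theta_j/d$.

In both cases $L\psi_0$ equals the source plus a residual $r$ supported on the ends of collisions. Indeed, any other node outside $U$ has one parent and $b$ children, so $\psi_0$ is harmonic there, and the amplitudes give the right current at the roots. If $\beta$ is the largest absolute amplitude, the true potential is
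\begin{equation}\label{trial}
\psi=\psi_0-L^+r+\text{const},\qquad |r(x)|\le C\beta b^{-\dist(x,U)},\qquad\|L^+r\|_2^2\le C\beta^2Q.
\end{equation}

Apply this to $\delta_s$ and $\delta_t$. Whp the balls of radius $\ell/5$ about them are disjoint trees, and the error in (\ref{trial}) is at most $\ell n^{-1/2}$ at every node. Hence whp
\begin{equation}\label{near}
R=\frac{2b}{b^2-1}+o(1),\qquad |i_f|\ge cn^{-1/10}\quad\text{if }\dist(f,\{s,t\})\le\ell/10.
\end{equation}

We now write the other currents as sums of independent terms. The construction is related to the local resampling of \cite{bhy}. Put
\[
\delta=\min\Big\{\frac1{100},\frac{\log_b(1/\lambda)}{140}\Big\},\qquad\nu=\lceil3\delta\ell\rceil,\qquad 2m=db^{\nu-1},
\]
so that $m$ is of order $n^{3\delta}$. Whp the nodes within distance $\nu-1$ of $s$ and of $t$ form two trees, each joined to the rest of the network by $2m$ links. Pair the outgoing half-links of each tree in a fixed way. Delete the trees, and join the two loose ends belonging to each pair.

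This gives a network $\Gamma_0$ on $n-O(m)$ nodes with marked links $h_1,\dots,h_m$ from the source and $h_1',\dots,h_m'$ from the sink. Given the trees, the operation is a bijection onto pairings with $2m$ distinct oriented marked links. So $\Gamma_0$ is a configuration network, and the marked links are sampled without replacement. At a cost $O(m^2/n)$ in probability we take them to be independent and uniform.

Let $L_0$ be the Laplacian of $\Gamma_0$. For a link $h$, write $\psi(h)$ for the sum of $\psi$ over its two ends. Define
\begin{equation}\label{iid}
\tilde\imath_f=\frac1{2m}\sum_{j=1}^m\big[\psi_f(h_j)-\psi_f(h_j')\big],\qquad\psi_f=L_0^+\partial_f.
\end{equation}
We claim that whp
\begin{equation}\label{approx}
|i_f-\tilde\imath_f|\le n^{-1-3\delta}\quad\text{for all $f$ with }\dist(f,\{s,t\})>\ell/10.
\end{equation}

By reciprocity, $\tilde\imath=\nabla v$, where $v$ is the potential of mean zero on $\Gamma_0$ when $1/2m$ is injected at each end of each $h_j$ and withdrawn at each end of each $h_j'$. We first evaluate $v$ at these ends. Let $\varphi_x,r_x,Q_x$ be the trial potential, residual and collision sum for the single root $x$ in $\Gamma_0$. Then $L_0^+\delta_x=\varphi_x-J\varphi_x-L_0^+r_x$, where $J\varphi_x\le C\ell/n$ and $r_x$ sums to $-1$. If $y$ is $x$ or a neighbour of $x$, using this identity twice gives
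\begin{align*}
|L_0^+(x,y)-\varphi_x(y)|&\le|\langle\varphi_y,r_x\rangle|+|\langle L_0^+r_y,r_x\rangle|+C\ell/n\\
&\le C(Q_x+Q_y+\ell/n).
\end{align*}

By (\ref{Q}), for a uniform link $(x,x')$ the sum $L_0^+(x,x)+L_0^+(x,x')$ differs from $1/(b-1)$ by $O(\ell/n)$ in mean. By (\ref{l1}), an entry of $L_0^+$ between two different marked links has mean modulus $O(\ell/n)$. So $\E|v(x)\mp\tau|\le C\ell/n$ at every marked end, where $\tau=1/(2m(b-1))$ and the upper sign refers to the source. Whp these deviations sum to at most $m\ell^2/n$.

Extend $v$ to $\Gamma$ as follows. Give the leaves of the two trees the potentials $\pm(\tau+1/2m)$, and let a unit current divide equally at every branching. The extension $\tilde u$ satisfies $L\tilde u=\delta_s-\delta_t+r$. An end $x$ of a marked link $(x,x')$ contributes $v(x')\mp\tau$ to $r(x)$, and $\pm\tau-v(x)$ to $r$ at the leaf attached to it. There are no other contributions. Hence $r$ is supported within distance $\nu$ of the terminals, and $\|r\|_2\le2m\ell^2/n$. By (\ref{decay}), the error in (\ref{approx}) is at most $C\lambda^{\ell/20}m\ell^2/n\le n^{-1-3\delta}$, as claimed.

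We can now derive the current distribution. The characteristic function of $\Xi_n$ is
\[
\chi_n(\zeta)=\exp\Big[-4\sum_{j\in\mathbb Z}\frac{b^j}{n}\big(1-\cos(\zeta nb^{-j})\big)\Big].
\]
The exponent equals $-4|\zeta|\sum_j(1-\cos y_j)/y_j$ with $y_j=|\zeta|nb^{-j}$, so $e^{-C|\zeta|}\le\chi_n(\zeta)\le e^{-c|\zeta|}$. By Fourier inversion, $\Xi_n$ has a density that is uniformly bounded, uniformly Lipschitz and at least $c$ at the origin. The same bounds give $\Pr(|\Xi_n|>x)\le C/x$.

For $x\ge1$, the sum (\ref{xi}) contains exactly one Poisson jump larger than $x$ in modulus with probability at least $c/x$. The smaller jumps have an independent symmetric sum. Therefore
\begin{equation}\label{tails}
\Pr(|\Xi_n|\le x)\asymp x\quad(x\le1),\qquad\Pr(|\Xi_n|>x)\asymp1/x\quad(x\ge1).
\end{equation}

Take independent uniform links $f_1,f_2$ of $\Gamma_0$, fix $\zeta_1,\zeta_2$, and put $\theta_j=dn\zeta_j$. The sum $\sum_j\theta_j\tilde\imath_{f_j}$ is given by (\ref{iid}) with $\psi=\sum_j\theta_j\psi_{f_j}$. Replacing $\psi$ by $\psi_0$ causes an error with conditional mean zero and conditional variance at most $CnQ/m$. This tends to zero in probability by (\ref{Q}).

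After the replacement, the conditional characteristic function is $|\E e^{\mathrm i\xi}|^{2m}$, where $\xi=\psi_0(h)/2m$ for a uniform link $h$. On a forest link of depth $j$ below an end of $f_1$ we have $\xi=\pm\zeta_1nb^{-j-\nu}$, and similarly for $f_2$. The number of forest links of depth $j$ below one root lies between
\begin{equation}\label{count}
b^{j+1}-2\sum_{j'\le j}b^{j-j'}X_{j'}\qquad\text{and}\qquad b^{j+1}.
\end{equation}
By (\ref{Q}), whp this number is $(1-o(1))b^{j+1}$ and $X_j=o(b^j)$, uniformly for $b^j\le n/\sqrt m$.

All links of depth $j$ together contribute at most $C\min(mb^j/n,\,n/mb^j)$ to $m\E(1-\cos\xi)$. Also $|\E\sin\xi|\le\E\min(1,|\xi|)\le C\ell/m$. Dominated convergence gives
\[
|\E e^{\mathrm i\xi}|^{2m}=e^{-2m\E(1-\cos\xi)}+o(1)=\chi_n(\zeta_1)\chi_n(\zeta_2)+o(1).
\]
Thus two random links carry asymptotically independent currents. We pass to subsequences on which the fractional part of $\ell$ converges, and apply (\ref{approx}) and Chebyshev's inequality. For each $x>0$ this yields, in probability,
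\begin{equation}\label{law}
\frac{2}{dn}\,\#\{f:dn|i_f|\le x\}=\Pr(|\Xi_n|\le x)+o(1).
\end{equation}

To control avalanches we need a joint estimate that holds at every place in the network. Fix an integer $k>2/\delta$. \emph{There is a constant $D_*$ with the following property. Suppose that $\Gamma_0$ satisfies (\ref{gap}) and (\ref{geom}). Let $f_1,\dots,f_k$ lie in one ball of radius $\ell/20$, at mutual distances at least $D_*$, and let their balls of radius $D_*$ be trees. Then, for large $n$ and all $\sigma\ge n^{-2\delta}$,}
\begin{equation}\label{joint}
\Pr\big(|\tilde\imath_{f_j}|\le\sigma/n\text{ for all }j\ \big|\ \Gamma_0\big)\le C\sigma^k.
\end{equation}

Write $|\theta|=\max_j|\theta_j|$, say $|\theta|=|\theta_1|$, and put $\psi=\sum_j\theta_j\psi_{f_j}$. Suppose that $2m<|\theta|\le n^{1+2\delta}$. Choose $\rho\ge0$ so that $y=|\theta|b^{-\rho-1}$ lies in $(2m/b,2m]$. Then $b^\rho\le Cn^{1-\delta}$.

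Explore from the ends of the $f_j$. The forest and the root links form $k$ components. By (\ref{geom}), there are thus at most $k$ collisions up to depth $\ell/10$. By our assumptions, all have depth at least $D_*/2-1$. The second part of (\ref{geom}) then gives, for any constant $D'$,
\[
\gamma:=\sum_{j\le\rho+D'}b^{-j}X_j\le kb^{1-D_*/2}+o(1).
\]

Split the residual in (\ref{trial}) into the part $r_1$ within distance $\rho+D'$ of the roots and the rest $r_2$. Then $\|r_1\|_1\le C\gamma|\theta|$ and $\|r_2\|_2^2\le C|\theta|^2b^{-\rho-D'}$, with constants independent of $D_*$ and $D'$. Apply (\ref{weak}) to $r_1$ and Chebyshev's inequality to $L_0^+r_2$. Outside a set of at most $C(\gamma+b^{-D'})b^\rho$ links, $\psi(h)-\psi_0(h)$ is within $y/8$ of a constant. We choose $D'$ and $D_*$ so that this set has at most $b^\rho/2$ links and $\gamma\le1/2$.

By (\ref{count}), at least $b^\rho$ forest links of depth $\rho$ lie below one end of $f_1$, and on these $|\psi_0(h)|=y$. All but $O(b^\rho)=o(n)$ links have $|\psi_0(h)|\le y/4$. For independent uniform links $h,h'$ we therefore have $y/2\le|\psi(h)-\psi(h')|\le3y/2$ with probability at least $cb^\rho/n\ge c|\theta|/mn$. Consequently
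\[
0\le\E\exp\Big(\mathrm i\sum_j\theta_j\tilde\imath_{f_j}\Big)=\Big[\E\cos\frac{\psi(h)-\psi(h')}{2m}\Big]^m\le Ce^{-c|\theta|/n}.
\]
The last bound is trivial for $|\theta|\le2m$. Esseen's inequality \cite{esseen} states that a random vector $V\in\mathbb R^k$ satisfies $\Pr(|V|\le x)\le Cx^k\int_{|\theta|\le1/x}|\E e^{\mathrm i\theta\cdot V}|\,d\theta$. Taking $x=\sigma/n$ proves (\ref{joint}).

There is a constant $k'$ such that any $k'$ links in a ball of radius $\ell/20$ include $k$ links to which (\ref{joint}) applies. Indeed, by (\ref{geom}) only boundedly many of them have a cycle in their ball of radius $D_*$, and separated links can be picked greedily from the rest.

Call a link of $\Gamma$ \emph{$(a,\sigma)$-crowded} if its ball of radius $a$ contains at least $k'$ links with $|i_f|\le\sigma/n$. Let $a\le\delta\ell/2$ and $n^{-2\delta}\le\sigma\le n^\delta$. By (\ref{near}), such a ball is far from the terminals and is also a ball of $\Gamma_0$. We sum (\ref{joint}) over its $k$-tuples and use (\ref{approx}). On a single event of probability $1-o(1)$, this gives
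\begin{equation}\label{crowd}
\E\,\#\{(a,\sigma)\text{-crowded links}\}\le Cn\,(b^a\sigma)^k.
\end{equation}

We turn to the relation between currents and losses. Let $Y(f,g)=\partial_f^TL^+\partial_g$ be the transfer current matrix \cite{lp}. Suppose that $\Gamma-F$ is connected. Let $u_F$ be its potential for unit current, and $q$ the vector of voltage drops across $F$. Then $Lu_F=\delta_s-\delta_t+\sum_{g\in F}q_g\partial_g$, which gives the usual outage formulas
\begin{equation}\label{outage}
\nabla u_F=i+Yq,\qquad M_Fq=i|_F,\qquad R_F-R=\langle i|_F,q\rangle,
\end{equation}
where $M_F$ is the restriction of $I-Y$ to $F\times F$.

Whp the ball of radius $\ell/5$ about $e$ is a tree, which we assume from now on. Then $Y(e,e)=2/d+o(1)$ by (\ref{trial}), so $e$ is not a bridge and $R_e-R=i_e^2/(1-Y(e,e))$. With (\ref{near}) and $b^2-1=d(d-2)$, we find whp
\begin{equation}\label{single}
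n^2\Delta G_1=(1+o(1))\,\frac{(dn\,i_e)^2}{2b}.
\end{equation}
By (\ref{law}), $\Phi_n$ is therefore the limiting law of single link losses. It remains to treat the rest of the avalanche.

Fix $K>0$ and $0<\eta\le\min(K,1/2d)$, and suppose that $|i_e|\le K/n$. Define
\[
w(f)=b^{-\dist(f,e)/2},\qquad\omega=w+n^{-\delta},\qquad S=\{e\}\cup\{f:|i_f|\le\eta\,\omega(f)/n\}.
\]
The set $S$ contains the links that we allow to fail. It may extend over the whole network. We require two properties, where $D_{\max}$ is a constant chosen below:
\begin{enumerate}
\item[(i)] no link is $(\delta\ell/2,\,2n^{-\delta})$-crowded;
\item[(ii)] every ball of radius $D_{\max}$ about a link contains at most $k'$ links of $S$.
\end{enumerate}
Property (i) holds whp by (\ref{crowd}), since $k\delta>2$. It implies (ii) for balls centred farther than $2\delta\ell+D_{\max}+1$ from $e$. A violation of (ii) at a smaller distance $\rho$ makes the centre $(D_{\max},C\eta b^{-\rho/2})$-crowded. Each link is at distance $\rho$ from at most $Cb^\rho$ choices of $e$. So (i) and (ii) hold except with probability
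\begin{equation}\label{bad}
C\sum_{\rho\ge0}b^\rho(\eta b^{-\rho/2})^k+o(1)\le C\eta^k+o(1).
\end{equation}

From here on the argument is deterministic. We first show that, uniformly in $f$ and $D\ge0$,
\begin{equation}\label{kernel}
\sum_{g\in S,\ \dist(f,g)\ge D}|Y(f,g)|\,\omega(g)\le(C_1\lambda^D+o(1))\,\omega(f),
\end{equation}
with $C_1$ independent of $D_{\max}$. By (\ref{gap}), each $Y(f,g)$ in this sum satisfies
\[
|Y(f,g)|\le n^{-2}+\sum_{D\le j\le C\ell}\ \sum_{x\in f,\,y\in g}W^j(x,y).
\]
The term $n^{-2}$ contributes $O(1/n)$.

Consider first the links with $w(g)\ge n^{-\delta}$, for which $\omega\le2w$. Define $w$ on nodes by the same formula. Inside the tree around $e$ we have $Ww\le(\frac12+\sqrt b/d)w$, and elsewhere $Ww\le Cn^{-1/10}$. Hence $W^jw\le\lambda^jw+Cn^{-1/10}$. These links contribute at most $C\lambda^Dw(f)+C\ell n^{-1/10}$.

The other links of $S$ have $\omega\le2n^{-\delta}$. Let $Z$ be the set of their ends. By (i), at most $2k'$ nodes of $Z$ lie within distance $a=\lfloor\delta\ell/2\rfloor$ of any node. So $W^j(x,Z)\le2k'(\lambda^j+1/n)$ for $j\le a$. By the Markov property, the bound for $j=a$ also holds for all larger $j$. These links contribute at most $(C\lambda^D+o(1))n^{-\delta}$, which proves (\ref{kernel}).

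We next bound $M_F^{-1}$ for all $F\subset S$ with $\Gamma-F$ connected. Suppose first that $|F|\le k'$. By (\ref{gap}), a set of $N\le n/2$ nodes has at least $\max(1,cN-k')\ge cN/(k'+1)$ boundary links in $\Gamma-F$. By Cheeger's inequality, $\Gamma-F$ has a spectral gap bounded below. Given $p$, let $v$ be the potential on $\Gamma-F$ with source $\sum_{g\in F}p_g\partial_g$. Then $q=p+\nabla v|_F$ solves $M_Fq=p$. Hence $M_F^{-1}$ is bounded by a constant $A_0\ge1$ in the maximum norm.

For general $F$ we use the norm $\|q\|_\omega=\max_f|q_f|/\omega(f)$. Choose $0=D_0<D_1<\dots<D_{k'}=D_{\max}$ successively so that
\[
A_0\,b^{(D_j+1)/2}\,C_1\lambda^{D_{j+1}-D_j-1}\le1/4.
\]
Let $M_Fq=p$, and let $f_0$ attain $\|q\|_\omega$. By (ii), there is a $j$ such that no link of $S$ has its distance from $f_0$ in $(D_j,D_{j+1}]$. Let $F'$ be the part of $F$ within distance $D_j$ of $f_0$. On $F'$ we have $\omega\le b^{(D_j+1)/2}\omega(f_0)$ and
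\[
M_{F'}\,q|_{F'}=p|_{F'}+Y_{F',F\setminus F'}\,q|_{F\setminus F'}.
\]
The bound for small sets and (\ref{kernel}) give
\[
\|q\|_\omega\le A_0b^{(D_j+1)/2}\|p\|_\omega+(\tfrac14+o(1))\|q\|_\omega.
\]
So there is a constant $A\ge1$ with
\begin{equation}\label{inverse}
\|M_F^{-1}\|_\omega\le A,\qquad\|M_F^{-1}\|_2\le A.
\end{equation}
The second bound follows from the first, because any operator norm dominates the spectral radius and $M_F$ is symmetric.

We can now confine the avalanche. Put $A_1=(C_1+1)A$ and assume that $\alpha\ge A_1K/\eta$. Suppose that the broken set $F$ is contained in $S$ after some round. Its links initially carried a total current of at most $K/n+d\eta<1$, so $F$ does not separate $s$ from $t$.

If $\Gamma-F$ is disconnected, restore links of $F\setminus\{e\}$ that join its components in a tree. This is possible because $e$ is not a bridge. The restored links carry no current, so we may use (\ref{outage}) and (\ref{inverse}) for the reduced set. Since $\|i|_F\|_\omega\le K/n$, every link $f\notin S$ satisfies
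\[
|\nabla u_F(f)-i_f|\le(C_1+1)A\,\frac Kn\,\omega(f)\le\frac{\alpha\eta}{n}\,\omega(f)<\alpha|i_f|.
\]
Thus $f$ survives the next round at fixed total current. At fixed voltage all currents are multiplied by $R/R_F\le1$, and $f$ survives as well. By induction, the whole avalanche stays in $S$.

Its size is bounded by an energy balance of the kind used by Griffith \cite{griffith} for cracks. Let $\mathbf j$ and $\mathbf j'$ be the unit currents before and after a round. Both are unit flows in the network present before the round, and $\mathbf j$ has the least energy. So the resistance rises by $\|\mathbf j'\|_2^2-\|\mathbf j\|_2^2=\|\mathbf j'-\mathbf j\|_2^2$. On a link broken in this round, $\mathbf j'_f=0$ and $|\mathbf j_f|>(1+\alpha)|i_f|$. Summing over all rounds, the final set $F$ satisfies
\begin{equation}\label{energy}
R_F-R_e\ge(1+\alpha)^2\sum_{f\in F\setminus\{e\}}i_f^2.
\end{equation}

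For an upper bound we pass to the reduced set, still called $F$, and complete the square in (\ref{outage}). This gives $R_F-R_e=\langle p,M_F^{-1}p\rangle$, where $p_e=0$ and
\[
p_f=i_f+\frac{Y(f,e)}{1-Y(e,e)}\,i_e\qquad(f\ne e).
\]
Suppose that all other links of $S$ are at distance at least $D\ge0$ from $e$. Then (\ref{inverse}), (\ref{decay}) and (\ref{energy}) give
\[
R_F-R_e\le\frac{2A}{(1+\alpha)^2}\,(R_F-R_e)+C\lambda^{2D}i_e^2.
\]
Since $\alpha\ge A$, the first coefficient is at most $1/2$. Also $R_e-R\ge i_e^2$. We conclude that
\begin{equation}\label{ratio}
\Delta G_1\le\Delta G\le(1+C_2\lambda^{2D})\,\Delta G_1,
\end{equation}
whatever the number of rounds and of broken links.

By (\ref{law}) and (\ref{tails}), another link of $S$ lies within a fixed distance $D$ of $e$ with probability at most $Cb^D\eta+o(1)$. Take $\eta=A_1K/\alpha$, which is allowed if $\alpha\ge A_1\max(1,2dK)$. From (\ref{bad}) and (\ref{ratio}) we obtain
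\begin{align}
\Pr\big(|i_e|\le K/n,\ \Delta G>(1+C_2)\Delta G_1\big)&\le C(K/\alpha)^k+o(1),\label{f1}\\
\Pr\big(|i_e|\le K/n,\ \Delta G>(1+C_2\lambda^{2D})\Delta G_1\big)&\le Cb^DK/\alpha+o(1).\label{f2}
\end{align}
The same exceptional events serve for all larger tolerances.

The three results now follow. The upper bound in (\ref{A}) and the lower bound in (\ref{B}) come from $\Delta G\ge\Delta G_1$ with (\ref{tails}), (\ref{law}) and (\ref{single}).

For the lower bound in (\ref{A}), put $x=\sqrt{2bz}$, $K=\min(x,\sqrt\alpha)$, $D=\lfloor\frac14\log_b\alpha\rfloor$ and $\kappa=C_2\lambda^{2D}$. By (\ref{f2}),
\[
P_n(z)\ge\Pr\Big(|\Xi_n|\le\min\Big(\frac x{1+\kappa},K\Big)\Big)-C\alpha^{-1/4}\min(1,x)-o(1).
\]
Since $\Xi_n$ has a bounded density and obeys (\ref{tails}), the probability on the right is at least $\Phi_n(z)-C(\sqrt\kappa+\alpha^{-1/2})\min(1,x)$. As $\Phi_n(z)\asymp\min(1,x)$ and $\kappa\le C\alpha^{-c}$, this proves (A).

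For the upper bound in (\ref{B}), take $k\ge2/\epsilon$. Let $K=c\sqrt z$, with $c$ so small that $|i_e|\le K/n$ implies $(1+C_2)n^2\Delta G_1\le z$. By (\ref{f1}),
\[
1-P_n(z)\le Cz^{-1/2}+C(\sqrt z/\alpha)^k+o(1).
\]
For $z\le\alpha^{2-\epsilon}$ we have $(\sqrt z/\alpha)^k\le1/\alpha\le z^{-1/2}$, which proves (B).

If $\alpha\to\infty$, the same bounds give $P_n(z)-\Phi_n(z)\to0$. The fraction of links with $n^2\Delta G\le z$ is at most the fraction with $n^2\Delta G_1\le z$. The latter is $\Phi_n(z)+o(1)$ in probability, and the mean difference tends to zero. This proves (C) for $\Gamma$. A ring with a random perfect matching and no double links is contiguous to the random network of degree three \cite{janson,wormald}, meaning that the same events hold whp in both. So (C) holds there too.

Finally, we compare with the numerical work. The two exponents agree with those measured on random and small world networks in \cite{bhk}. They are the two ends of one distribution, with a crossover at $\Delta G\sim n^{-2}$. Averaged over a period of $\log_bn$, the function $-\ln\chi_n(\zeta)$ equals $2\pi|\zeta|/\ln b$, which is the Cauchy form fitted to scale-free networks in \cite{kang}. At fixed degree the law is not exactly Cauchy, since the jumps in (\ref{xi}) are restricted to a geometric sequence.

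Some cases remain open. We have not computed $\alpha_0$, so the value $\alpha=3$ used in \cite{bhk} is not known to be covered. The proof does not treat exponential degree distributions or lattices. At fixed $\alpha$, we prove only the lower bound in (\ref{B}) beyond $z=\alpha^{2-\epsilon}$. In particular, we do not exclude that a fraction $O(\alpha^{-1+\epsilon/2})$ of the initiating links cause much larger blackouts.

\end{document}
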